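\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{GT}{Golden--Thompson Inequality}
\newtheorem*{Chern}{Chernoff's Inequality}
\newtheorem*{CLT}{Central Limit Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Simple and Sharp Recovery Analysis of Structurally Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of exact sparse recovery with the Structurally Random Matrices (SRMs) of Do, Gan, Nguyen and Tran. One Gaussian integral replaces the concentration theorems of Talagrand, Ledoux and Chatterjee, and one argument covers both sign flipping and scrambling. Let $L=\log(2N/\delta)$, where $N$ is the signal length and $\delta$ the failure probability. For block size $B$, we show that $\mathcal{O}(\frac NB KL^2)$ measurements suffice at every sparsity $K$, and that $\mathcal{O}(\frac NB KL)$ suffice when $K$ is at least of order $L^2$. The second bound was originally announced for all $K>16L$. We show that this statement is false, and that $L^2$ is the smallest threshold that can replace $16L$, up to a constant factor.
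\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{ompressive} sensing seeks to recover a signal $\vect x=\mat\Psi\vect\alpha\in\mathbb{R}^N$ from $M\ll N$ measurements $\vect y=\mat\Phi\vect x$, given that $\mat\Psi$ is orthonormal and $\vect\alpha$ has only $K$ nonzero entries. The usual decoder solves
\begin{equation}\label{bp}
\min\|\vect\beta\|_1\quad\text{s.t.}\quad\mat\Phi\mat\Psi\vect\beta=\vect y .
\end{equation}
We call the recovery \emph{exact} if $\vect\alpha$ is the unique minimizer.

A Gaussian $\mat\Phi$ needs $\mathcal{O}(K\log N)$ rows whatever $\mat\Psi$ is, but it is slow to apply. Random rows of a fast transform are cheap, but their performance depends on their coherence with $\mat\Psi$ \cite{CR}. To combine speed with universality, Do, Gan, Nguyen and Tran \cite{DGNT} randomize the signal before transforming it. Their algorithm is very simple, while its analysis rests on several deep results on concentration of measure. The purpose of this paper is to remove them.

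\section{Recovery with Structurally Random Matrices}

\subsection{Overview}

An SRM has the form $\mat\Phi=\sqrt{N/M}\,\mat D\mat F\mat R$, with $M\le N$ and the following factors.
\begin{itemize}
\item $\mat R$ is a diagonal matrix of independent uniform signs (the \emph{local randomizer}) or a uniformly random permutation matrix (the \emph{global randomizer}).
\item $\mat F$ is a fixed $N\times N$ orthonormal matrix.
\item $\mat D$ keeps the rows in a random set $\Omega$. Either each row is kept independently with probability $M/N$, or $\Omega$ is a uniform subset of size $M$. All our results hold in both models.
\end{itemize}
For $N\ge2$ and $0<\delta<1$, put
\begin{equation*}
\kappa=N\max_{i,j}F_{ij}^2\ge1,\qquad L=\log(2N/\delta)>1 .
\end{equation*}
In the notation of \cite{DGNT}, $\max|F_{ij}|=c/\sqrt B$, so $\kappa=c^2N/B$. That paper states two guarantees for signals with random coefficient signs.
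\begin{itemize}
\item With either randomizer, $\mathcal{O}(\kappa KL^2)$ measurements suffice \cite[Theorem IV.1]{DGNT}.
\item With the local randomizer and $K>16L$, $\mathcal{O}(\kappa KL)$ measurements suffice \cite[Theorem IV.2]{DGNT}.
\end{itemize}

The second is the main theorem, and it needs a correction. Its proof ends with two conditions, one on the cumulative coherence and one on the mutual coherence. They require $M$ to be of order $\kappa KL$ and $\kappa L^3$, respectively. The latter is then dropped, although $K>16L$ does not make it redundant. No other proof can repair this step: we exhibit a Walsh--Hadamard SRM that meets the printed hypotheses and fails with probability tending to one.

We therefore prove, for both randomizers and every $K$, that
\begin{equation*}
M\ge C\kappa\min(K,L)\,(K+L^2)
\end{equation*}
is sufficient. This contains the first guarantee in full. It contains the second when $K$ is at least of order $L^2$, and that threshold cannot be lowered.

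Section~\ref{inc} bounds the coherence and Section~\ref{perf} proves recovery. Together they form the whole proof. Section~\ref{lower}, which is independent of them, gives the counterexample. Section~\ref{disc} compares the argument with earlier ones.

\subsection{Notations}

Vectors and matrices are bold. The $i$th row of $\mat F$, written as a column, is $\vect f_i$. The restriction of $\vect a$ to an index set $\cS$ is $\vect a_\cS$, and $\mat\Psi_\cS$ consists of the columns indexed by $\cS$. We write $\|\cdot\|$ for the Euclidean and spectral norms and $\preceq$ for the semidefinite order. The all-ones vector is $\vect 1$, and we set $\vect u=\vect 1/\sqrt N$ and $\mat P=\mat I-\vect u\vect u^T$.

\section{Incoherence Analysis}\label{inc}

\subsection{A Gaussian Averaging Lemma}

The following form of the method of mixtures \cite{PKL,APS} will be applied three times: to the randomizer, to the sampled rows, and to the signs of the signal. In the second application it is essential that $\mat W$ may depend on $\vect X$.

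\begin{lem}\label{mix}
Let a random vector $\vect X$ and a random matrix $\mat W\succeq0$ satisfy
\begin{equation}\label{canon}
\E\exp\big(\langle\vect\theta,\vect X\rangle-\tfrac12\vect\theta^T\mat W\vect\theta\big)\le1\quad\text{for all }\vect\theta .
\end{equation}
Then for all $\tau,\sigma,t>0$,
\begin{equation*}
P\big(\|\vect X\|^2>2\tau+4\sigma t,\ \tr\mat W\le\tau,\ \|\mat W\|\le\sigma\big)\le e^{-t}.
\end{equation*}
\end{lem}

\begin{proof}
Average (\ref{canon}) over $\vect\theta\sim\mathcal N(\vect 0,\mat I/\sigma)$. Completing the square shows that
\begin{equation*}
\det(\mat I+\mat W/\sigma)^{-1/2}\exp\big(\tfrac12\vect X^T(\sigma\mat I+\mat W)^{-1}\vect X\big)
\end{equation*}
has expectation at most $1$. On the event in question, the determinant is at most $e^{\tau/\sigma}$ and $\sigma\mat I+\mat W\preceq2\sigma\mat I$. The displayed variable is then at least $\exp(\frac{\|\vect X\|^2}{4\sigma}-\frac{\tau}{2\sigma})>e^t$. Apply Markov's inequality.
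\end{proof}

\subsection{Incoherence of the Two Randomizers}

A permutation does not change the mean of a signal. With the global randomizer we therefore record $\langle\vect u,\vect x\rangle$ as one further measurement in (\ref{bp}). For the DCT and the Walsh--Hadamard transform this means always keeping the constant row, as prescribed in \cite[Section III-A]{DGNT}. See also Remark~\ref{rows}.

\begin{dfn}
The \emph{test vectors} of row $i$ are
\begin{equation*}
\vect a=\begin{cases}
\sqrt N\,\mat\Psi^T\mat R^T\vect f_i&\text{(local)},\\
\sqrt N\,\mat\Psi^T\mat R^T\mat P\vect f_i\pm\mat\Psi^T\vect u&\text{(global)}.
\end{cases}
\end{equation*}
\end{dfn}

If $i\in\Omega$, the measurements determine $\langle\vect a,\vect\alpha\rangle$. Moreover, $\sum_i\vect f_i\vect f_i^T=\mat I$, and permutations commute with $\mat P$. Hence, for every fixed $\mat R$, a uniformly chosen test vector satisfies
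\begin{equation}\label{iso}
\E\,\vect a\vect a^T=\mat I .
\end{equation}
The next theorem bounds the mutual coherence ($|\cS|=1$) and the cumulative coherence together.

\begin{thm}\label{coh}
Fix a nonempty set $\cS$ and $t>0$. For either randomizer, with probability at least $1-Ne^{-t}$, all test vectors satisfy $\|\vect a_\cS\|^2\le64\kappa(|\cS|+t)$.
\end{thm}

\begin{proof}
Fix $i$. Let $\vect Z=\sqrt N\mat R^T\vect f_i$ in the local case and $\vect Z=\sqrt N\mat R^T\mat P\vect f_i$ in the global case. We claim that
\begin{equation}\label{subg}
\E e^{\langle\vect\theta,\vect Z\rangle}\le e^{4\kappa\|\vect\theta\|^2}\quad\text{for all }\vect\theta .
\end{equation}
In the local case this follows from $\cosh x\le e^{x^2/2}$.

In the global case, the entries of $\vect Z$ sum to zero and differ by at most $2\sqrt\kappa$. For a family $\mathcal M$ of $\lfloor N/2\rfloor$ disjoint pairs, set
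\begin{equation*}
Y_{\mathcal M}=\sum_{\{j,l\}\in\mathcal M}(\theta_j-\theta_l)(Z_j-Z_l).
\end{equation*}
Swapping the entries of $\vect Z$ at random within each pair preserves its law and gives these terms independent signs. The same bound on $\cosh$ thus yields $\E e^{Y_{\mathcal M}}\le e^{4\kappa\|\vect\theta\|^2}$. The corresponding sum over \emph{all} pairs equals $N\langle\vect\theta,\vect Z\rangle$. So the average of $Y_{\mathcal M}$ over $\mathcal M$ is $\gamma\langle\vect\theta,\vect Z\rangle$, where $\gamma=2\lfloor N/2\rfloor/(N-1)\ge1$. Jensen's inequality, with $\vect\theta/\gamma$ in place of $\vect\theta$, gives (\ref{subg}).

By (\ref{subg}), Lemma~\ref{mix} applies to $\vect X=\mat\Psi_\cS^T\vect Z$ with $\mat W=8\kappa\mat I$. Thus $\|\vect X\|^2\le16\kappa|\cS|+32\kappa t$, except with probability $e^{-t}$. Since $\|\vect a_\cS\|^2\le2\|\vect X\|^2+2\kappa$, a union bound over $i$ finishes the proof.
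\end{proof}

\begin{rmk}\label{rows}
For the global randomizer, \cite{DGNT} formally assumes that all rows of $\mat F$ sum to zero, which is impossible for an orthonormal matrix. Under the weaker assumption $|\sum_jF_{ij}|\le\sqrt\kappa$, our extra measurement can be omitted. One uses $\vect a=\sqrt N\mat\Psi^T\mat R^T\vect f_i$, which is within distance $\sqrt\kappa$ of $\mat\Psi^T\vect Z$, and all proofs are unchanged.
\end{rmk}

\section{Recovery Performance Analysis}\label{perf}

\subsection{Assumptions on the Signal}

We use the signal model of \cite{DGNT}. The support $\cT$ of $\vect\alpha$ is fixed, with $|\cT|=K\ge1$. The sign vector $\vect z$ of $\vect\alpha_\cT$ is uniform on $\{\pm1\}^K$, and the magnitudes are arbitrary. The objects $\mat R$, $\Omega$ and $\vect z$ are independent. Our bound increases with $K$, so it also covers smaller supports.

\subsection{Main Result}

\begin{thm}\label{main}
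There is an absolute constant $C$ such that, for either randomizer and every orthonormal $\mat\Psi$, recovery is exact with probability at least $1-\delta$ provided that
\begin{equation}\label{count}
M\ge C\kappa\min(K,L)\,(K+L^2).
\end{equation}
In particular, $M\ge2C\kappa KL^2$ always suffices, and $M\ge(1+A)C\kappa KL$ suffices if $L^2\le AK$.
\end{thm}

\begin{proof}
Set $t=3L$, $m=\lceil M/2\rceil$, and
\begin{equation*}
\mu=64\kappa(1+t),\qquad\rho=64\kappa(K+1+t).
\end{equation*}
Both $KL$ and $L^2$ are at most $\min(K,L)(K+L^2)$. For large $C$, condition (\ref{count}) therefore implies $K<N$ and
\begin{equation}\label{need}
m\ge16\rho t,\qquad m>20\min(K,6t)(\rho+2\mu t).
\end{equation}
By Theorem~\ref{coh}, except with probability $2N^2e^{-t}$, all test vectors satisfy
\begin{equation}\label{good}
a_k^2\le\mu,\qquad\|\vect a_{\cT\cup\{k\}}\|^2\le\rho\qquad(k\notin\cT).
\end{equation}
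Fix an $\mat R$ for which this holds.

We have $|\Omega|\ge m$, except with probability $e^{-M/8}\le e^{-t}$ (see the Appendix). Given such a size, we may generate $\Omega$ by drawing $m$ independent uniform rows and adding uniformly chosen new rows until the size is reached. This provides independent uniform test vectors $\vect a_1,\dots,\vect a_m$ belonging to sampled rows. Let $\vect v_j=(\vect a_j)_\cT$, and for $k\notin\cT$ define
\begin{equation*}
\mat G=\sum_{j=1}^m\vect v_j\vect v_j^T,\quad
\vect\nu_k=\sum_{j=1}^ma_{jk}\vect v_j,\quad
\vect w_k=\mat G^{-1}\vect\nu_k .
\end{equation*}

It is enough to verify the condition of Fuchs \cite{Fuchs}:
\begin{equation}\label{erp}
\mat G\text{ is invertible and }|\langle\vect w_k,\vect z\rangle|<1\text{ for all }k\notin\cT .
\end{equation}
Indeed, if $\vect\alpha+\vect h$ is feasible, then $\langle\vect a_j,\vect h\rangle=0$ for all $j$. Multiplying by $\vect v_j$ and summing gives $\vect h_\cT=-\sum_{k\notin\cT}h_k\vect w_k$. Consequently,
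\begin{align*}
\|\vect\alpha+\vect h\|_1-\|\vect\alpha\|_1
&\ge\langle\vect z,\vect h_\cT\rangle+\sum_{k\notin\cT}|h_k|\\
&\ge\sum_{k\notin\cT}\big(1-|\langle\vect w_k,\vect z\rangle|\big)|h_k| .
\end{align*}
This is positive unless $\vect h$ vanishes off $\cT$, and then $\vect h=\vect 0$.

Fix $k\notin\cT$ and put $\cS=\cT\cup\{k\}$. Let $\mathcal E_k$ be the event
\begin{equation*}
\tfrac m2\mat I\preceq\sum_{j=1}^m(\vect a_j)_\cS(\vect a_j)_\cS^T\preceq\tfrac{3m}2\mat I .
\end{equation*}
The first lemma is the argument of Ahlswede and Winter \cite{AW}. The second shows that $\mathcal E_k$ also supplies the variance bounds needed for $\vect\nu_k$.

\begin{lem}[The Gram matrix]\label{gram}
$P(\mathcal E_k^c)\le2Ne^{-t}$.
\end{lem}

\begin{proof}
Let $\mat Y_j=(\vect a_j)_\cS(\vect a_j)_\cS^T/\rho$ and $\lambda=\pm\frac14$. By (\ref{iso}) and (\ref{good}), $\E\mat Y_j=\mat I/\rho$ and $0\preceq\mat Y_j\preceq\mat I$. Since $e^{\lambda y}\le1+(\lambda+\lambda^2)y$ on $[0,1]$, we get $\E e^{\lambda\mat Y_j}\preceq e^{(\lambda+\lambda^2)/\rho}\mat I$. Removing one summand at a time by the Golden--Thompson inequality gives
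\begin{equation*}
\E\tr e^{\lambda\sum_j\mat Y_j}\le Ne^{(\lambda+1/16)m/\rho}.
\end{equation*}
If $\mathcal E_k$ fails, the trace exceeds $e^{(\lambda+1/8)m/\rho}$ for one of the two values of $\lambda$. By Markov's inequality and (\ref{need}), this has probability at most $2Ne^{-m/(16\rho)}\le2Ne^{-t}$.
\end{proof}

\begin{lem}[The norm of $\vect\nu_k$]\label{cross}
\begin{equation*}
P\big(\mathcal E_k\text{ and }\|\vect\nu_k\|^2>5m(\rho+2\mu t)\big)\le e^{-t}.
\end{equation*}
\end{lem}

\begin{proof}
Because $|\tanh''|\le1$, every real $x$ satisfies
\begin{equation*}
e^{x-x^2/2}\le\frac{e^x}{\cosh x}=1+\tanh x\le1+x+\frac{x^2}2 .
\end{equation*}
The variables $\xi_j=a_{jk}\langle\vect v_j,\vect\theta\rangle$ are independent, and they are centered by (\ref{iso}). Hence $\E e^{\xi_j-\xi_j^2/2}\le e^{\E\xi_j^2/2}$. The product of these inequalities is (\ref{canon}) with
\begin{equation*}
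\vect X=\vect\nu_k,\quad\mat W=\mat V+\E\mat V,\quad\mat V=\sum_ja_{jk}^2\vect v_j\vect v_j^T .
\end{equation*}
By (\ref{good}),
\begin{equation*}
\mat V\preceq\mu\mat G,\qquad\tr\mat V\le\rho\sum_ja_{jk}^2 .
\end{equation*}
Here $\mat G$ and $\sum_ja_{jk}^2$ are the two diagonal blocks of the matrix in $\mathcal E_k$, and their means are $m\mat I$ and $m$. On $\mathcal E_k$ we thus have $\|\mat W\|\le\frac52\mu m$ and $\tr\mat W\le\frac52\rho m$. Apply Lemma~\ref{mix}.
\end{proof}

Outside the exceptional events of these lemmas, $\mat G\succeq\frac m2\mat I$ and $\|\vect w_k\|^2\le20(\rho+2\mu t)/m$. Now condition on the test vectors. Lemma~\ref{mix} applies to the scalar $X=\langle\vect w_k,\vect z\rangle$ with $W=\|\vect w_k\|^2$. It gives $X^2\le6t\|\vect w_k\|^2$, except with probability $e^{-t}$. Cauchy--Schwarz gives $X^2\le K\|\vect w_k\|^2$. Therefore, by (\ref{need}),
\begin{equation*}
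\langle\vect w_k,\vect z\rangle^2\le\min(K,6t)\,\frac{20(\rho+2\mu t)}m<1 .
\end{equation*}
After a union bound over $k$, all exceptional events together have probability at most $(4N^2+2N+1)e^{-t}\le\delta$, since $e^{-t}=(\delta/2N)^3$. Outside them, (\ref{erp}) holds.
\end{proof}

\begin{rmk}
A complex unitary $\mat F$, such as the FFT, acting on real signals is covered as well. Use the $2N$ real and imaginary parts of its rows as the vectors $\vect f_i$, replace the factor $\sqrt N$ in the test vectors by $\sqrt{2N}$, and take $\kappa=2N\max|F_{ij}|^2$. The failure probability is at most $(6N^2+2N+1)e^{-t}\le\delta$.
\end{rmk}

\section{Sharpness Analysis}\label{lower}

\subsection{Assumptions for the Counterexample}

Let $d$ be a large integer and let $s$ be the power of two with $d/4<s\le d/2$. Put $n=2^d$ and $N=ns$, so that $d$ is of order $\log N$. Write $\mat H_s$ for the symmetric orthonormal Walsh--Hadamard matrix of order $s$. We use the local randomizer and
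\begin{equation*}
\mat F=\mat H_N=\mat H_n\otimes\mat H_s,\quad
\mat\Psi=\operatorname{diag}(\mat I_s,\mat H_s,\dots,\mat H_s).
\end{equation*}
Thus $B=N$ and $\kappa=1$. The support $\cT$ is any set containing the first $s$ indices, and the signs $\vect z$ are random as before.

\subsection{Lower Bounds}

\begin{thm}\label{neg}
In this setting, as $d\to\infty$:
\begin{itemize}
\item[(i)] if $M=\mathcal{O}(d^2)$, the probability of exact recovery tends to zero;
\item[(ii)] if $M\le d^3/400$, the probability of failure eventually exceeds $1/N$.
\end{itemize}
\end{thm}

\begin{proof}
Extra measurements cannot destroy exact recovery, so we may assume $d^2\le M\le d^3/400$. Split vectors into blocks of length $s$, indexed by $c\in\mathbb F_2^d$, and let $\mat R_c$ be the diagonal blocks of $\mat R$. If $\vect h_b$ is the $b$th column of $\mat H_s$, then measurement $(i,b)$ is proportional to
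\begin{equation}\label{meas}
\sum_c(-1)^{i\cdot c}\langle\vect h_b,\mat R_c\vect x_c\rangle .
\end{equation}
Condition on $\mat R_0$ and $\vect z$. Choose $b$ to maximize $|\langle\vect z_0,\mat R_0\vect h_b\rangle|$, and call the maximum $\Gamma$. Let $\Omega_b=\{i:(i,b)\in\Omega\}$ and $\mathcal C=\{c\ne0:\mat R_c=\mat I\}$. The next lemma lets the blocks in $\mathcal C$ imitate block $0$ at a small $l_1$ cost.

\begin{lem}[Interpolation]\label{interp}
With conditional probability $1-o(1)$, uniformly in $M$, $\mat R_0$ and $\vect z$, there is $\vect g\in\mathbb R^{\mathcal C}$ such that
\begin{equation*}
\sum_{c\in\mathcal C}g_c(-1)^{i\cdot c}=1\ \ (i\in\Omega_b),\qquad
\|\vect g\|_1<5\sqrt{\frac M{sd}} .
\end{equation*}
\end{lem}

\begin{proof}
Let $r=\lceil2M/s\rceil$, so that $4d\le r\le d^2$. The sizes $|\Omega_b|$ and $q=|\mathcal C|$ have means $M/s$ and $(n-1)2^{-s}$, and their variances are at most their means. By Chebyshev's inequality, $|\Omega_b|\le r$ and $q\ge\sqrt n/2$ with probability $1-o(1)$. Fix such a $\mathcal C$.

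Independent uniform points $i_1,\dots,i_r\in\mathbb F_2^d$ are distinct with probability at least $1-r^2/n$, and $\Omega_b$ is uniform given its size. We may therefore couple them so that $\Omega_b\subseteq\{i_1,\dots,i_r\}$ with probability $1-o(1)$.

Two distinct nonzero elements of $\mathbb F_2^d$ are linearly independent. Hence the vectors $\vect X_c=((-1)^{i_j\cdot c})_{j\le r}$, $c\in\mathcal C$, are uniform on $\{\pm1\}^r$ and pairwise independent. Put
\begin{equation*}
\epsilon=\sqrt{\frac d{8r}}<1,\qquad p_c=\prod_{j=1}^r(1+\epsilon X_{cj})>0 .
\end{equation*}
Then $\E p_c=1$, $\E p_c\vect X_c=\epsilon\vect 1$, $\E\vect X_c\vect X_c^T=\mat I$, and
\begin{equation*}
\E p_c^2=(1+\epsilon^2)^r\le e^{d/8}\le n^{1/5}.
\end{equation*}
Let $\bar p$, $\vect m$ and $\mat\Sigma$ be the averages of $p_c$, $p_c\vect X_c$ and $\vect X_c\vect X_c^T$ over $\mathcal C$. They have at most $(r+1)^2$ entries in total, each of variance at most $2n^{-3/10}$. By Chebyshev's inequality, with probability $1-o(1)$ all entries are within $n^{-1/8}$ of their means. For large $d$ we then have $\mat\Sigma\succeq\mat I/2$, and $\vect e=\epsilon\vect 1-\vect m$ has norm at most $\sqrt r\,n^{-1/8}$. Define
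\begin{equation*}
g_c=\frac{p_c+\langle\vect X_c,\mat\Sigma^{-1}\vect e\rangle}{\epsilon q}.
\end{equation*}
Then $\sum_cg_c\vect X_c=(\vect m+\vect e)/\epsilon=\vect 1$, and
\begin{equation*}
\|\vect g\|_1\le\frac{1+(2r+1)n^{-1/8}}\epsilon=(4+o(1))\sqrt{\frac M{sd}} .\qedhere
\end{equation*}
\end{proof}

Given $\vect g$, define a coefficient vector $\vect\eta$ as follows. Block $0$ is $\mat R_0\vect h_b$, entry $b$ of block $c\in\mathcal C$ is $-g_c$, and all other entries vanish. The nonzero blocks of $\mat R\mat\Psi\vect\eta$ are $\vect h_b$ and $-g_c\vect h_b$. By (\ref{meas}), the measurements $(i,b')$ with $b'\ne b$ vanish by orthogonality, and the sampled ones with $b'=b$ vanish by the lemma. Thus $\mat\Phi\mat\Psi\vect\eta=\vect 0$.

Change the sign of $\vect\eta$ if necessary so that $\langle\vect z_0,\vect\eta_0\rangle=-\Gamma$. Since block $0$ lies in $\cT$, for small $\lambda>0$ we have
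\begin{equation*}
\|\vect\alpha+\lambda\vect\eta\|_1\le\|\vect\alpha\|_1-\lambda\Gamma+\lambda\|\vect g\|_1 .
\end{equation*}
Recovery therefore fails whenever $\Gamma>\|\vect g\|_1$. Now $\Gamma=\|\mat H_s\vect\xi\|_\infty$, where $\vect\xi=\mat R_0\vect z_0$ is uniform on $\{\pm1\}^s$. Removing the conditioning gives
\begin{equation*}
P(\text{failure})\ge(1-o(1))\,P\Big(\|\mat H_s\vect\xi\|_\infty\ge5\sqrt{\tfrac M{sd}}\Big).
\end{equation*}

In case (i), the threshold on the right is bounded by a constant $A$. For each fixed $J$, the first $J$ entries of $\mat H_s\vect\xi$ converge to independent standard Gaussians (see the Appendix). So the upper limit of $P(\|\mat H_s\vect\xi\|_\infty<A)$ is at most $P(|\mathcal N(0,1)|<A)^J$. Letting $J\to\infty$ proves (i).

In case (ii), the threshold is at most $\sqrt s$, because $s>d/4$. The value $\sqrt s$ is attained at $\vect\xi=\vect 1$, which has probability $2^{-s}\ge N^{-1/2}$. This proves (ii).
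\end{proof}

\begin{rmk}
Fix $\delta$ and any constant $C$, and take $K=\lfloor16L\rfloor+1$ and $M=\lceil CKL\rceil$. The hypotheses of \cite[Theorem IV.2]{DGNT} hold, yet recovery fails with probability tending to one by part (i).
\end{rmk}

\begin{rmk}
Take $\delta=1/N$, so that $L$ is of order $d$. By part (ii), every $K>16L$ requires $M$ at least of order $L^3$. Thus (\ref{count}) has the right order for $16L<K\le L^2$ and $\kappa=1$. Also, no threshold of order $o(L^2)$ on $K$ makes $\mathcal{O}(KL)$ measurements sufficient for all $N$ and $\delta$. We do not determine the best threshold when $\delta$ is held fixed.
\end{rmk}

\section{Discussion and Conclusion}\label{disc}

\subsection{Complexity of the Proof}

The analysis in \cite{DGNT} proves three coherence theorems, using the inequalities of Hoeffding, Ledoux and Chatterjee. It bounds $\vect\nu_k$ by Talagrand's inequality for empirical processes and then treats several parameter regimes. It imports from \cite{CR} both a recovery theorem and the Gram matrix estimate, and the latter rests on Rudelson's lemma and on Talagrand's inequality again.

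Later tools shorten part of this route. Matrix Chernoff and Bernstein bounds give the Gram matrix estimate \cite{Tropp,FR}, and the subgaussian bound of \cite{HKZ} gives the row norms for the local randomizer. The main difficulty, the bound on $\vect\nu_k$, remains. A vector inequality involving only the total variance gives $\|\vect\nu_k\|^2=\mathcal{O}(m\rho L)$, which loses the very logarithm that the main theorem is meant to save. The required estimate is $\mathcal{O}(m(\rho+\mu L))$. The treatments known to us derive estimates of this type from Talagrand's inequality; see \cite{CR}, \cite[Chapter 8]{FR} and \cite[Appendix C]{ABB}.

Here that step is Lemma~\ref{cross}. We allow the variance matrix to be random, and the Gram event, which is needed anyway, controls its trace and norm. The same Gaussian integral handles the randomizer and the signs. The recovery proof quotes only the Golden--Thompson inequality and a binomial tail bound. It also gives the global randomizer the same guarantee as the local one, without the heterogeneity coefficient that appears in \cite{DGNT}.

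\subsection{Relationship with Earlier Works}

The outline of the proof, namely the criterion of Fuchs \cite{Fuchs} combined with random signs, is that of Cand\`es and Romberg \cite{CR} and of \cite{DGNT}. The closest earlier guarantee is Romberg's for random convolution \cite{Romberg}, which uses cumulative coherence and retains a condition of order $\log^3(N/\delta)$.

The individual tools are also known. Lemma~\ref{mix} is the method of mixtures for self-normalized sums \cite{PKL,APS}; for deterministic $\mat W$, compare \cite{HKZ}. The use of the empirical plus the expected variance in Lemma~\ref{cross} comes from Bercu and Touati \cite{BT}. Averaging over pairings is Hoeffding's device for $U$-statistics \cite{Hoeffding}. Lemma~\ref{interp} is a one-point, pairwise independent analogue of the fact that random sign polytopes contain large convex bodies \cite{LPRT}. The subspace structure of Walsh matrices was used for lower bounds on uniform recovery in \cite{BLLMR}.

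Other approaches address different statements. The golfing analysis of Cand\`es and Plan \cite{CP} needs no random signs, but it depends on the mutual coherence and so gives order $K\log^2N$ for a dense SRM. The restricted isometry bound of Burstein, Iosevich and Krause \cite{BIK} is uniform over signals, but it has an extra factor $\log K$ and concerns matrices with entries of equal modulus, which $\mat F\mat R\mat\Psi$ need not have. Chen \emph{et al.} \cite{Chen} treat random supports at a fixed sampling ratio.

In conclusion, SRMs achieve the $\mathcal{O}(\kappa KL)$ rate with either randomizer, by an elementary argument, once the sparsity is of order $L^2$. In general this order cannot be reduced.

\appendix[Classical Results Used]

\begin{GT}
For real symmetric matrices $\mat A$ and $\mat B$ of the same size, $\tr e^{\mat A+\mat B}\le\tr(e^{\mat A}e^{\mat B})$ \cite[Section IX.3]{Bhatia}.
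\end{GT}

\begin{Chern}
A binomial variable $X$ with mean $M$ satisfies $P(X<M/2)\le e^{-M/8}$.
\end{Chern}

The following case of the Lindeberg--Feller theorem is used only in Theorem~\ref{neg}(i).

\begin{CLT}
Fix $J$. Let $\mat Q_s$ be $J\times s$ matrices with orthonormal rows whose largest entry in absolute value tends to zero, and let $\vect\xi$ be uniform on $\{\pm1\}^s$. Then $\mat Q_s\vect\xi$ converges in distribution to $\mathcal N(\vect 0,\mat I_J)$.
\end{CLT}

\end{document}
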